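\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\theoremstyle{definition}
\swapnumbers
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Facts}[equation]{Facts}

\newcommand{\fS}{\mathfrak S}
\newcommand{\fT}{\mathfrak T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rV}{V^{\otimes r}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title{Tensor space as Borel fixed points and $q$-partition algebras}
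\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a commutative ring, let $V$ be a free $R$-module of rank $n$ and let $q$ be a prime power. Thangavelu and Dipper showed, for certain rings $R$, that the centralizer of the Iwahori-Hecke algebra $\cH_{R,q}(\fS_n)$ acting on $\rV$ by $q$-deformed letter permutations is the $q$-partition algebra of Halverson and Thiem. We give a short proof, which uses only Gaussian elimination and the counting of orbits. It is valid for every $R$, even if $q$ is not a unit, and it treats the half integer algebras at the same time.
\end{abstract}

\section{Introduction}

Throughout, $R$ is a commutative ring with identity and $q$ is a prime power. If a group $A$ acts on a set $X$, we write $RX$ or $R[X]$ for the permutation module, and $M^A$ denotes the fixed vectors of an $RA$-module $M$.

Let $V$ be a free $R$-module of rank $n$. The symmetric group $\fS_n$ permutes a basis of $V$, and so acts on tensor space $\rV$. For $n\geq 2r$ the centralizer of this action is the partition algebra of Martin \cite{martin} and Jones \cite{jones}. Two $q$-analogues of this centralizer have been studied. The first starts from the description of $\rV$ by repeated restriction and induction given by Halverson and Ram \cite{HR}. Using Harish-Chandra restriction and induction for $G=GL_n(q)$ instead, Halverson and Thiem \cite{HT} obtain a $G$-module $\fT^r_q$, and they consider $Q_r(n,q)=\End_{RG}(\fT^r_q)$. The second is due to Thangavelu and Dipper \cite{TD}. They let the Iwahori-Hecke algebra $\cH=\cH_{R,q}(\fS_n)$ act on $\rV$ and put $\cP_{R,q}(n,r)=\End_\cH(\rV)$. Both algebras have half integer versions.

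The main theorem of \cite{TD} says that the two constructions agree, if $R$ is $\C$ or belongs to a split $l$-modular system for a prime $l$ not dividing $q$, see \cite[1.2, 4.25, 4.29]{TD}. We prove it without any hypothesis on $R$:

\begin{Theorem}\label{main}
For all $n\geq 1$ and $r\geq 0$ there are isomorphisms of $R$-algebras
$$
Q_r(n,q)\cong\cP_{R,q}(n,r)\qquad\text{and}\qquad Q_{r+\frac12}(n,q)\cong\cP_{R,q}(n,r+\tfrac12).
$$
\hfill$\square$\end{Theorem}

To each word labelling a basis vector of $\rV$ we attach a flag in $\F_q^n$. The words then lie in a $G$-set $X_r$, and they represent the orbits of the Borel subgroup $B$ on it. In section 3 we see, by appending a letter to a word, that $\fT^r_q\cong RX_r$. In section 4 we see, by comparing the sizes of two orbits, that $\rV\cong(RX_r)^B$. The isomorphism of the theorem is restriction to the $B$-fixed vectors.

The proof in \cite{TD} rebuilds $\rV$ from the Mackey formula for Hecke algebras and a recursion for Stirling numbers. It then passes to $G$ by Dipper's theory of Hecke functors \cite{dipper}, which involves projective covers, pure lattices and the compatibility of these functors with Harish-Chandra theory. A second proof can be assembled from the literature. As remarked in \cite[4.27]{TD}, the Mackey formula for Harish-Chandra functors splits $\fT^r_q$ into permutation modules on flags. One may then split $\rV$ into $q$-permutation modules and quote the theorem that the algebraic and the geometric $q$-Schur algebra coincide, which is proved by constructing and comparing double coset bases, see \cite{DJ}, \cite{BLM}, \cite[13.15]{DDPW} and \cite{LW}.

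We use none of these results, but we owe several ideas to earlier work. Realizing Hecke modules on $B$-invariant functions on flags goes back to Iwahori \cite{iwahori} and is the basis of geometric Schur duality \cite{GL}, \cite{LW}. In particular, lemma \ref{hecke} is a form of Iwahori's rank one calculation, and theorem \ref{restriction} is a direct proof of the case of the $q$-Schur algebra theorem which is needed here. Lemma \ref{orbits} is the Bruhat decomposition for $X_r$, and appending a letter is the set theoretic form of the tensor identity used in \cite{HR}. A basis of $\fT^r_q$ labelled by $q$-analogues of set partitions was found in \cite{HT}. What is gained here comes from labelling everything by words: no tableaux, distinguished coset representatives, multiplicities or bases of $\Hom$-spaces have to be determined.

\section{Preliminaries}

Let $n\geq1$ and $r\geq 0$. Let $I(n,r)$ be the set of {\bf words} $x=(x_1,\ldots,x_r)$ in the {\bf letters} $1,\ldots,n$, on which $\fS_n$ acts by $wx=(wx_1,\ldots,wx_r)$. We always take $0\leq m\leq n$ and $1\leq i<n$. We write $\fS_m\leq\fS_n$ for the group of permutations of the first $m$ letters and $s_i$ for the transposition of $i$ and $i+1$.

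\begin{Defn}\label{words}
Let $x$ be a word. For a letter $a$ let $f_x(a)$ be the first position at which $a$ occurs in $x$, and let $f_x(a)=0$ if $a$ is missing from $x$. Let $z_m(x)$ be the number of letters $a\leq m$ missing from $x$, and let $\inv(x)$ be the number of pairs $a<b$ with $f_x(a)>f_x(b)$. We call $x$ {\bf $m$-sorted} if $f_x(1)\leq\cdots\leq f_x(m)$.
\hfill$\square$\end{Defn}

We have $f_{wx}(wa)=f_x(a)$, and $f_x$ takes the same value on two different letters only if both are missing. Hence $f_{wx}=f_x$ implies $wx=x$, and each $\fS_m$-orbit contains exactly one $m$-sorted word. Note also that $\inv(s_ix)=\inv(x)+1$ if $f_x(i)<f_x(i+1)$.

A basis $e_1,\ldots,e_n$ of $V$ yields the basis $e_x=e_{x_1}\otimes\cdots\otimes e_{x_r}$, $x\in I(n,r)$, of $\rV$. The generators $T_i$ of $\cH$ act in \cite{TD} by the following operators.

\begin{Defn}\label{defP}
For each word $x$ with $f_x(i)\leq f_x(i+1)$ put $y=s_ix$ and
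\begin{equation}\label{action}
\begin{aligned}
T_ie_x&=qe_x&&\text{if } y=x,\\
T_ie_x&=e_y,\quad T_ie_y=qe_x+(q-1)e_y\qquad&&\text{if } y\neq x.
\end{aligned}
\end{equation}
Let $\End_{\cH_m}(\rV)$ be the algebra of $R$-endomorphisms of $\rV$ which commute with $T_i$ for all $i<m$. For $m=n$ this is $\cP_{R,q}(n,r)$, and for $m=n-1$ it is $\cP_{R,q}(n,r+\frac12)$.
\hfill$\square$\end{Defn}

The proof of \ref{main} will not even use that these operators satisfy the relations of $\cH$.

Now let $G=GL_n(q)$ act on $\F_q^n$, with standard basis $\varepsilon_1,\ldots,\varepsilon_n$, and embed $\fS_n$ in $G$ by $w\varepsilon_a=\varepsilon_{wa}$. Let $B$ be the subgroup of upper triangular matrices, and let
$$
P_m=\{g\in G\mid g_{ab}=0\text{ whenever }a>\max(b,m)\}
$$
be the block upper triangular subgroup of type $(m,1^{n-m})$. Replacing the entries outside the diagonal blocks by zero is a homomorphism of $P_m$ onto its block diagonal subgroup $L_m$, with kernel $U_m\leq B$. In particular $P_n=L_n=G$ and $U_n=1$. Finally let $G_i\geq B$ be the subgroup of matrices which vanish below the diagonal except possibly in position $(i+1,i)$, and let $A_i\leq B$ consist of the matrices which differ from the identity at most in position $(i,i+1)$.

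\begin{Facts}\label{gauss} Gaussian elimination shows:
\begin{enumerate}
\item[1.)] $P_m$ is generated by $B$ and the $s_i$ with $i<m$. Indeed $L_m$ is generated by its diagonal and elementary matrices, and these are $\fS_m$-conjugate to elements of $B$.
\item[2.)] $G_i=B\cup Bs_iA_i$ and $[G_i:B]=q+1$. Indeed an element of $G_i$ outside $B$ becomes upper triangular if we add a suitable multiple of column $i$ to column $i+1$ and then exchange these columns. Moreover $G_i$ permutes the $q+1$ lines of $\F_q^2$ transitively through its $2\times2$ block, and $B$ is the stabilizer of one of them.\hfill$\square$
\end{enumerate}
\end{Facts}

We state the definition of Halverson and Thiem in the form used in \cite{TD}. Harish-Chandra restriction to $L_{n-1}$ takes an $RG$-module $M$ to $M^{U_{n-1}}$, and Harish-Chandra induction takes this to $\Ind_{P_{n-1}}^G(M^{U_{n-1}})$.

\begin{Defn}\label{defQ}
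Let $\fT^0_q=R$ be the trivial $RG$-module and let $\fT^{r+1}_q=\Ind_{P_{n-1}}^G\big((\fT^r_q)^{U_{n-1}}\big)$. Put
$$
Q_r(n,q)=\End_{RG}(\fT^r_q)\qquad\text{and}\qquad Q_{r+\frac12}(n,q)=\End_{RL_{n-1}}\big((\fT^r_q)^{U_{n-1}}\big).
$$
\hfill$\square$\end{Defn}

\section{The action of $GL_n(q)$ on the flags of words}

\begin{Defn}\label{defX}
For $x\in I(n,r)$ and $0\leq t\leq r$ let $E_t(x)\subseteq\F_q^n$ be the span of the $\varepsilon_a$ with $f_x(a)\leq t$. These subspaces determine $f_x$, and $f_x$ determines $x$ within its orbit $\fS_nx$. So we may identify $x$ with the labelled flag
$$
\big(\fS_nx;\ E_0(x)\subseteq E_1(x)\subseteq\cdots\subseteq E_r(x)\big).
$$
Let $G$ act on labelled flags by moving the subspaces and keeping the label $\fS_nx$. We define
$$
X_r=\{gx\mid g\in G,\ x\in I(n,r)\}.
$$
\hfill$\square$\end{Defn}

Since $wE_t(x)=E_t(wx)$, the action of $G$ on $X_r$ extends that of $\fS_n$ on words. A matrix $g\in G$ fixes $x$ if and only if $g\varepsilon_b\in E_{f_x(b)}(x)$ for all $b$. Thus
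\begin{equation}\label{stab}
\Stab_G(x)=\{g\in G\mid g_{ab}=0\text{ whenever }f_x(a)>f_x(b)\}.
\end{equation}

\begin{Example}
Let $n=4$ and $x=(3,1,3)$. The values of $f_x$ are $2,0,1,0$. Hence $E_0(x)=\langle\varepsilon_2,\varepsilon_4\rangle$, $E_1(x)=\langle\varepsilon_2,\varepsilon_3,\varepsilon_4\rangle$ and $E_2(x)=E_3(x)=\F_q^4$. The $4$-sorted word in $\fS_4x$ is $(3,4,3)$, and its stabilizer is $P_2$.
\hfill$\square$\end{Example}

\begin{Lemma}\label{orbits} Let $x$ be a word.
\begin{enumerate}
\item[1.)] The orbit $Bx$ has $q^{\inv(x)}$ elements and contains no other word.
\item[2.)] $G_ix=Bx\cup Bs_ix$.
\item[3.)] $P_mx=\bigcup_{w\in\fS_m}Bwx$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1.) By \eqref{stab} the stabilizer of $x$ in $B$ is given by the vanishing of $\inv(x)$ entries above the diagonal, so it has index $q^{\inv(x)}$. Suppose that $g\in B$ and that $y=gx$ is a word. For each letter $a$ the vector $g\varepsilon_a$ lies in $E_{f_x(a)}(y)$ and has a nonzero $a$-th coordinate, so $f_y(a)\leq f_x(a)$. By symmetry $f_x=f_y$. As $x$ and $y$ have the same label, $x=y$.

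2.) Replacing $x$ by $s_ix$ changes neither side, so assume $f_x(i)\leq f_x(i+1)$. Then $A_i$ fixes $x$ by \eqref{stab}, and the claim follows from $G_i=B\cup Bs_iA_i$.

3.) The union contains $x$ and lies in $P_mx$. By 2.) it is stable under $B$ and the $s_i$ with $i<m$, and these generate $P_m$.
\end{proof}

For a word $x$ let $v_x\in RX_r$ be the sum of the elements of $Bx$. By 1.), and 3.) with $m=n$, every $B$-orbit on $X_r$ contains exactly one word. So the $v_x$ form an $R$-basis of $(RX_r)^B$.

\begin{Lemma}\label{decomp}
There is an isomorphism of $RP_m$-modules
$$
(RX_r)^{U_m}\cong\bigoplus_{x\ m\text{-sorted}}R[P_m/P_{z_m(x)}],
$$
which takes $v_x$, for $m$-sorted $x$, to the trivial coset in the summand labelled by $x$.
\end{Lemma}

\begin{proof}
The sums over the $U_m$-orbits form a basis of $(RX_r)^{U_m}$, and $P_m$ permutes this basis because it normalizes $U_m$. By \ref{orbits}, each $P_m$-orbit on the basis contains the sum over $U_mx$ for exactly one $m$-sorted word $x$. Put $z=z_m(x)$, so that $f_x$ vanishes on $1,\ldots,z$ and $0<f_x(z+1)<\cdots<f_x(m)$. The stabilizer of $U_mx$ in $P_m$ is
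$$
U_m\big(P_m\cap\Stab_G(x)\big)=U_m\big(L_m\cap\Stab_G(x)\big)=U_m(L_m\cap P_z)=P_z.
$$
Here the first equality holds since the projection $P_m\to L_m$ only replaces entries by zero, and so preserves the conditions in \eqref{stab}. The second is read off from \eqref{stab}, and the third follows from $U_m\leq P_z\leq U_mL_m$. Finally $U_m\leq B\leq P_z$ gives $U_mx=Bx$, so the sum over $U_mx$ is $v_x$.
\end{proof}

\begin{Theorem}\label{model}
The $RG$-modules $\fT^r_q$ and $RX_r$ are isomorphic.
\end{Theorem}

\begin{proof}
The set $X_0$ is a single point. Assume the claim for $r$. By \ref{decomp} for $m=n-1$ and for $m=n$, and by transitivity of induction,
$$
\fT^{r+1}_q\cong\bigoplus_xR[G/P_{z_{n-1}(x)}]\qquad\text{and}\qquad RX_{r+1}\cong\bigoplus_yR[G/P_{z_n(y)}].
$$
As $z_m$ is constant on $\fS_m$-orbits, $x$ may run through any transversal of the $\fS_{n-1}$-orbits on $I(n,r)$, and $y$ through any transversal of the $\fS_n$-orbits on $I(n,r+1)$. Now $\fS_n$ can move the last letter of a word to $n$, and $\fS_{n-1}$ is the stabilizer of $n$. So we may take for $y$ the words $(x_1,\ldots,x_r,n)$. Then $z_n(y)=z_{n-1}(x)$, and the two sums agree term by term.
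\end{proof}

\section{The $q$-partition algebra}

From now on we identify $\rV$ with $(RX_r)^B$ by $e_x\mapsto v_x$. Let $\sigma_i\in RG_i$ be the sum of a set of representatives of the $q+1$ cosets $gB$ in $G_i$. It maps vectors fixed by $B$ to vectors fixed by $G_i$.

\begin{Lemma}\label{hecke} Let $v\in\rV$.
\begin{enumerate}
\item[1.)] We have $\sigma_iv=(1+T_i)v$.
\item[2.)] If $T_iv=qv$, then $v\in RX_r$ is fixed by $G_i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1.) It suffices to treat $R=\Z$ and $v=v_x$. The vector $\sigma_iv_x$ is fixed by $G_i$ and supported on $G_ix$, so it is a multiple of the sum over $G_ix$. Adding up coefficients shows that the factor is $(q+1)|Bx|/|G_ix|$. Now let $f_x(i)\leq f_x(i+1)$ and $y=s_ix$, and apply \ref{orbits}. If $y=x$, then $G_ix=Bx$ and $\sigma_iv_x=(q+1)v_x$. Otherwise $G_ix=G_iy$ is the disjoint union of $Bx$ and $By$, and $|By|=q|Bx|$. Hence
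$$
\sigma_iv_x=v_x+v_y\qquad\text{and}\qquad\sigma_iv_y=q(v_x+v_y).
$$
These are the formulas for $1+T_i$ given by \eqref{action}.

2.) Write $v=\sum c_xv_x$. For $x\neq y$ as above, the coefficient of $v_y$ in $T_iv-qv$ is $c_x-c_y$ by \eqref{action}. So $c_x=c_y$, and the coefficients of $v$ are constant on each $G_i$-orbit $Bx\cup By$.
\end{proof}

\begin{Theorem}\label{restriction}
For $0\leq m\leq n$, restriction to the $B$-fixed vectors is an isomorphism of $R$-algebras
$$
\End_{RL_m}\big((RX_r)^{U_m}\big)\longrightarrow\End_{\cH_m}(\rV).
$$
\end{Theorem}

\begin{proof}
Put $M=(RX_r)^{U_m}$, so that $M^B=\rV$ and $\End_{RL_m}(M)=\End_{RP_m}(M)$. An element of this algebra preserves $M^B$ and commutes with $\sigma_i\in RP_m$ for $i<m$. By part 1.) of \ref{hecke}, restriction is therefore a homomorphism into $\End_{\cH_m}(\rV)$. It is injective, since $M^B$ generates $M$ by \ref{decomp}.

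Let $\psi\in\End_{\cH_m}(\rV)$, let $x$ be $m$-sorted and put $z=z_m(x)$. For $i<z$ we have $T_iv_x=qv_x$ and hence $T_i\psi(v_x)=q\psi(v_x)$. By part 2.) of \ref{hecke} the $B$-fixed vector $\psi(v_x)$ is fixed by all $s_i$ with $i<z$, and thus by $P_z$. So by \ref{decomp} there is $\varphi\in\End_{RP_m}(M)$ with $\varphi(v_x)=\psi(v_x)$ for all $m$-sorted $x$.

If a word $y$ is not $m$-sorted, then $f_y(i)>f_y(i+1)$ for some $i<m$. In this case $v_y=T_iv_{s_iy}$ and $\inv(s_iy)<\inv(y)$. As $\varphi$ and $\psi$ both commute with $T_i$ on $\rV$, induction on $\inv(y)$ gives $\varphi(v_y)=\psi(v_y)$ for all words $y$. Thus $\varphi$ restricts to $\psi$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Combine \ref{model} with the cases $m=n$ and $m=n-1$ of \ref{restriction}.
\end{proof}

\section{Concluding remarks}

In \cite[4.25]{TD} the main theorem is accompanied by a decomposition of $\fT^r_q$ and is expressed through the Hecke functors $H$ and $\hat H$. Although this is not needed for \ref{main}, we explain how to read off these statements as well.

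\begin{Remark}
Let $r\geq1$. The $\fS_n$-orbits of words with $k$ different letters correspond to the set partitions of $\{1,\ldots,r\}$ into $k$ blocks, which are counted by the Stirling number $s(r,k)$. So \ref{decomp} and \ref{model} give the decomposition in part 3.) of \cite[4.25]{TD}:
$$
\fT^r_q\cong\bigoplus_{k=1}^{\min(n,r)}s(r,k)\,R[G/P_{n-k}].
$$
Taking ranks, one recovers the dimension formula of \cite{HT}.
\hfill$\square$\end{Remark}

Now let $R$ belong to a split $l$-modular system $(F,\mathcal O,K)$, where $l\nmid q$ and $F$ is the residue field. Put $N=R[G/B]$. By Iwahori's theorem \cite{iwahori} we have $\cH=\End_{RG}(N)$, acting on the right, where $1+T_i$ maps the coset $B$ to $\sigma_iB$. Let $B'\leq B$ consist of the matrices whose diagonal entries have order prime to $l$. The projective presentation of $N$ used in \cite{TD} is the natural map $\beta:Y=R[G/B']\to N$, and
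$$
H(M)=\Hom_{RG}(Y,M)/J\Hom_{RG}(Y,M),
$$
where $J$ consists of the endomorphisms of $Y$ with image in $\ker\beta$.

\begin{Remark}
Diagonal matrices fix every word, so $B'$ and $B$ have the same orbits on $X_r$. Hence every homomorphism $Y\to RX_r$ factors through $\beta$ and is annihilated by $J$. Therefore $H(RX_r)=(RX_r)^B$, which is the $\cH$-module $\rV$ by \ref{hecke}, and $H$ acts on endomorphisms by restriction. So $H(\fT^r_q)\cong\rV$, and our isomorphism is the one induced by $H$. These are parts 2.) and 4.) of \cite[4.25]{TD}.
\hfill$\square$\end{Remark}

\begin{Remark}
Part 1.) of \cite[4.25]{TD} states that $\hat H(\rV)\cong\fT^r_q$. Let $\eta=|B'|^{-1}\sum_{g\in B'}g$. In Dipper's theory, $\hat H(\rV)$ is the quotient of $N\otimes_\cH\rV$ by the largest submodule $M$ with $\Hom_{RG}(Y,M)=0$, that is with $\eta M=0$, see \cite[section 1]{DG}. The map
$$
\pi:N\otimes_\cH\rV\to RX_r,\qquad gB\otimes v\mapsto gv,
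$$
is onto by \ref{decomp}. By the Bruhat decomposition $\eta N=N^B$, and this right $\cH$-module is generated by the coset $B$. So every element of $\eta N\otimes_\cH\rV$ has the form $B\otimes v$, and hence $\eta\ker\pi=0$. On the other hand, a nonzero submodule of $RX_r$ contains a vector $u$ with a nonzero coefficient at some $n$-sorted word. As $B$ fixes this word, $\eta u\neq0$. Thus $\ker\pi$ is the largest submodule annihilated by $\eta$, and $\hat H(\rV)\cong RX_r\cong\fT^r_q$.

In \cite[4.18]{TD} the functor $\hat H$ is written as $N\otimes_\cH-$, without the quotient. For $R=K$ this makes no difference: by Maschke's theorem $\ker\pi$ is an epimorphic image of $N\otimes_\cH\rV$, so it is generated by $B$-fixed vectors and therefore is zero. In general the quotient has to be taken. For example let $R=F$, $l\mid q+1$, $n=3$ and $r=1$. Then $V\cong\cH/\cH(T_1-q)=\cH/\cH(1+T_1)$, and $N(1+T_1)$ has dimension $[G:G_1]=q^2+q+1$. So $N\otimes_\cH V$ has dimension $q(q^2+q+1)$, whereas $\fT^1_q$ has dimension $q^2+q+1$.
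\hfill$\square$\end{Remark}

\end{document}
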